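# A short proof of the disc counting asymptotics for the real Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Lee recently found the leading asymptotics of all joint cumulants of the numbers of real and non-real eigenvalues of a real Ginibre matrix in a centred disc. We give a short proof. In a suitable normalisation, the two main matrices in the generating determinant are substochastic. A telescoping bound and Chebyshev's inequality then split the generating function into two explicit factors, up to a bounded error in its logarithm. The argument treats the bulk, the edge and the exterior at once. It also covers odd dimensions, and it improves the error from $o(\sqrt N)$ to $O(1)$, uniformly in the radius.

## 1. Introduction

Consider an $N\times N$ matrix with independent real $\mathrm N(0,1/N)$ entries. For $R\in(0,\infty]$, let $X$ and $Y$ be the numbers of its real and non-real eigenvalues in $\{|z|\le R\}$. Their joint cumulants are
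$$\kappa_{a,b}(X,Y)=\partial_t^a\partial_u^b\log\mathbb E\,e^{tX+uY}\big|_{t=u=0}.$$
Let $S(q,m)$ denote the Stirling numbers of the second kind and $\operatorname{Li}_\nu$ the polylogarithm. For $q\ge2$ put
$$\varkappa_q^{\rm r}=2^{q-1}\sum_{m=1}^q\frac{(-1)^{m+1}m!}{m^{3/2}}S(q,m),\qquad
\varkappa_q(s)=(-2)^{q-1}\sqrt\pi\int_{-\infty}^s\operatorname{Li}_{1-q}\Big(-\frac{\operatorname{erfc}(-x)}{\operatorname{erfc}(x)}\Big)dx .$$

### Known results

**Theorem 1 (Byun and Lee [3, Theorem 2.2]).** *Fix $a,b\ge0$ with $a+b\ge2$, and fix $q\ge2$. As $N\to\infty$ through even integers,*
$$\frac{\kappa_{a,b}(X,Y)}{\sqrt{2N/\pi}}\to(-1)^b\,\omega\,\varkappa^{\rm r}_{a+b}+\mathbf 1_{a=0}\,\tau_b,\qquad \frac{\kappa_q(X+Y)}{\sqrt{2N/\pi}}\to\tau_q,$$
*in each of the following regimes.*

- *Bulk: $R\in(0,1)$ is fixed. Here $\omega=R$ and $\tau_q=R\varkappa_q(\infty)$, which vanishes for odd $q$.*
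- *Edge: $R=1-s/\sqrt{2N}$ with $s\in\mathbb R$ fixed. Here $\omega=1$ and $\tau_q=\varkappa_q(s)$.*
- *Outside: $R\in(1,\infty]$ is fixed. Here $\omega=1$ and $\tau_q=0$.*

This theorem settled a conjecture of Akemann, Byun, Ebke and Schehr [1] on the variance. Earlier work had treated the mean [4] and the variance [5, 7] of $X$, and the non-real eigenvalues away from the real axis [9]. For $R=\infty$, the leading asymptotics of the generating function of $X$ go back to [2, 11].

To our knowledge, the proof in [3] is the only existing proof of Theorem 1. It writes the generating function as a determinant built from four matrices, and expands the logarithm into traces of words in these matrices. It then uses three lemmas on matrix entries and four lemmas on traces. These rest on the uniform expansion of the incomplete gamma function, Stirling's formula, Euler–Maclaurin summation and localisation of indices. The key trace asymptotics are imported from [11].

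### What is new

Put
$$\rho=R\sqrt N,\qquad r=\min(\rho,\sqrt N),\qquad n=\lceil N/2\rceil,$$
$$\ell_j=\frac1{(2j)!}\int_0^{\rho^2}v^{2j}e^{-v}dv=\mathbb P(\Pi>2j)\qquad(j\ge0),$$
where $\Pi$ is a Poisson variable of mean $\rho^2$. If $\rho=\infty$, then $\ell_j=1$.

**Theorem 2.** *There are absolute constants $\delta,C>0$ with the following property. For every $N\ge1$, every $R\in(0,\infty]$ and all complex $t,u$ with $|t|,|u|<\delta$,*
$$\mathbb E\,e^{tX+uY}=\prod_{j=0}^{n-1}\big(1+(e^{2u}-1)\ell_j\big)\cdot\exp\Big(-\frac r{\sqrt{2\pi}}\operatorname{Li}_{3/2}\big(1-e^{2(t-u)}\big)+\Theta(t,u)\Big),\tag{1}$$
*where $\Theta$ is holomorphic and $|\Theta|\le C$.*

**Corollary 3.** *Let $s_N=\sqrt{N/2}\,(R^{-1}-R)$. For $a+b\ge2$ and $q\ge2$, uniformly in $N\ge1$ and $R\in(0,\infty]$,*
$$\kappa_{a,b}(X,Y)=\sqrt{2N/\pi}\,\Big[(-1)^b\min(R,1)\,\varkappa^{\rm r}_{a+b}+\mathbf 1_{a=0}\,R\,\varkappa_b(s_N)\Big]+O_{a,b}(1),$$
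$$\kappa_q(X+Y)=\sqrt{2N/\pi}\;R\,\varkappa_q(s_N)+O_q(1).$$
*For $R=\infty$, the product $R\varkappa_q(s_N)$ is read as $0$.*

Formula (1) displays the cancellation observed in [3]. Since $tX+uY=u(X+Y)+(t-u)X$, it shows that all mixed cumulants of $X+Y$ and $X$ are bounded.

The only random matrix result we quote is Sinclair's exact formula for multiplicative averages [12]. The only limit theorem needed for Theorem 1 is the central limit theorem for $\Pi$. The $O(1)$ in Corollary 3 uses the standard $L^1$ rate in that limit theorem.

**Credit.** For even $N$, the identity in Lemma 5 is a diagonal conjugate of [3, Proposition 3.1]. We prove it in full, using Green's theorem as in [3] and the polynomials of Forrester and Nagao [7]. The passage from matrix traces to a $\cosh$ kernel appears in [11] for $R=\infty$. Step 4 below is Kac's random walk argument [10], which was applied to the $N=\infty$ real eigenvalue process in [6]. The simplification comes from the substochastic normalisation, the norm $\|\cdot\|_*$ suited to it, and the factorisation (7). Together they replace the entrywise asymptotics and the analysis of words.

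## 2. A telescoping bound

A *kernel* will mean either a matrix indexed by $\{0,\dots,n-1\}$, with counting measure, or a function on $[0,\infty)^2$, with Lebesgue measure. Kernels are composed in the usual way. Write
$$\operatorname{Tr}U=\int U(x,x)\,dx,\qquad \|U\|=\sup_x\int|U(x,y)|\,dy,\qquad\|U\|_*=\int\sup_x|U(x,y)|\,dy .$$
Clearly $\|U\|\le\|U\|_*$.

**Lemma 4.** *Suppose $\|U\|_*,\|V\|_*<\infty$ and $\|U\|,\|V\|\le\alpha$. Then for all $m\ge1$,*
$$|\operatorname{Tr}U^m-\operatorname{Tr}V^m|\le m\,\alpha^{m-1}\|U-V\|_* .$$

*Proof.* We have $U^m-V^m=\sum_{i=0}^{m-1}U^i(U-V)V^{m-1-i}$. The trace of each summand has the form
$$\int(U-V)(x_m,x_1)\,W_1(x_1,x_2)\cdots W_{m-1}(x_{m-1},x_m)\,dx_1\cdots dx_m$$
with $W_i\in\{U,V\}$. Bound the first factor by $\sup_x|(U-V)(x,x_1)|$, and integrate out $x_m,\dots,x_1$ in this order. ∎

For matrices, $\|\cdot\|$ is the operator norm on $\ell^\infty$. Hence
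$$\det(I+U)=\exp\sum_{m\ge1}\frac{(-1)^{m-1}}m\operatorname{Tr}U^m\qquad\text{if }\|U\|<1.\tag{2}$$

## 3. The generating determinant

Multiply the random matrix by $\sqrt N$. Its entries become standard normal and the disc has radius $\rho$. In Sections 3 and 4 all implied constants are absolute, and $\varepsilon=\max(|t|,|u|)$.

**Sinclair's formula** [12, Theorem 2.1 and Corollary 2.3]. Let $\psi:\mathbb C\to\mathbb R$ be bounded, measurable and even. Let $f_m(z)=P_m(z)e^{-z^2/2}$, where $P_m$ is a polynomial of degree $m$ with the parity of $m$. Then the eigenvalues $\lambda_i$ satisfy
$$\mathbb E\prod_{i=1}^N\psi(\lambda_i)=c\,\det[A_{jk}]_{j,k=0}^{n-1},$$
where $c$ does not depend on $\psi$, and
$$\begin{aligned}A_{jk}={}&\iint_{0<x<y}\psi(x)\psi(y)f_{2j}(x)f_{2k+1}(y)\,dx\,dy\\&+i\int_{\operatorname{Im}z>0}\psi(z)\psi(\bar z)f_{2j}(z)f_{2k+1}(\bar z)\operatorname{erfc}(\sqrt2\operatorname{Im}z)\,d^2z .\end{aligned}\tag{3}$$
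For odd $N$, the last column is replaced by $A_{j,n-1}=\int_0^\infty\psi f_{2j}$. (We have folded Sinclair's integrals over $\mathbb R^2$, $\mathbb C$ and $\mathbb R$ by parity, and absorbed constant factors into $c$.)

We apply this with $f_{2j}=\chi_j$ and $f_{2k+1}=-p_k'$, where
$$\chi_j(z)=\sqrt{\frac2\pi}\,\frac{z^{2j}e^{-z^2/2}}{(2j-1)!!},\qquad p_k(z)=\frac{(z^2/2)^k}{k!}e^{-z^2/2},\qquad(-1)!!=1 .$$
Each $\chi_j$ is a probability density on $[0,\infty)$, and $(p_k(x))_{k\ge0}$ is the Poisson law of mean $x^2/2$. Therefore the $n\times n$ matrices
$$L=\operatorname{diag}(\ell_j),\qquad M_{jk}=\int_0^\rho\chi_j(x)p_k(x)\,dx$$
satisfy $\|L\|,\|M\|\le1$.

We also need the bound
$$\chi_j\le2\quad\text{on }[0,\infty).\tag{4}$$
Indeed, $\chi_j$ is maximal at its critical point $x_*=\sqrt{2j}$, and $(\log\chi_j)''=-1-2j/x^2\ge-2$ for $x>x_*$. Thus $1\ge\chi_j(x_*)\int_0^\infty e^{-v^2}dv$, which gives (4).

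**Lemma 5.** *Let $Q=(e^{2u}-1)L+(e^{2t}-e^{2u})M$. For all $t,u\in\mathbb C$,*
$$\mathbb E\,e^{tX+uY}=\det(I+Q+B),$$
*where the entries of $B$ are entire in $(t,u)$, and $\|B\|_*=O(\varepsilon)$ for $\varepsilon\le1$.*

*Proof.* First take $t,u$ real. Let $\psi$ equal $e^t$ at real points of the disc, $e^u$ at its non-real points, and $1$ outside it. If $\rho=\infty$, omit all terms below that contain $p_k(\rho)$.

*The real integral.* We have
$$-\int_x^\infty\psi\,p_k'=\psi(x)p_k(x)+(1-e^t)p_k(\rho)\mathbf 1_{x\le\rho}.$$
So the first term of (3) equals
$$\int_0^\infty\chi_jp_k+(e^{2t}-1)M_{jk}+(e^t-e^{2t})\,p_k(\rho)\int_0^\rho\chi_j .\tag{5}$$

*The complex integral.* Let $\Omega$ be the upper half-disc of radius $\rho<\infty$, and set
$$F(z)=\chi_j(z)p_k(\bar z)\operatorname{erfc}(\sqrt2\operatorname{Im}z).$$
Since $\partial_{\bar z}\operatorname{erfc}(\sqrt2\operatorname{Im}z)=-i\sqrt{2/\pi}\,e^{-2(\operatorname{Im}z)^2}$, Green's formula $\int_\Omega\partial_{\bar z}F\,d^2z=\frac1{2i}\oint_{\partial\Omega}F\,dz$ gives
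$$\begin{aligned}-i\int_\Omega\chi_j(z)p_k'(\bar z)\operatorname{erfc}(\sqrt2\operatorname{Im}z)\,d^2z&=\frac2\pi\int_\Omega\frac{z^{2j}\bar z^{2k}e^{-|z|^2}}{(2j-1)!!\,2^kk!}\,d^2z-\frac12\oint_{\partial\Omega}F\,dz\\&=\ell_j\delta_{jk}-M_{jk}+\sigma_{2j-2k+1}\,\chi_j(\rho)p_k(\rho).\end{aligned}\tag{6}$$
The three terms come from the area integral, the diameter and the arc. Here, for odd $m$,
$$\sigma_m=\frac1{2i}\int_0^\pi e^{im\theta}g(\theta)\,d\theta=\int_0^{\pi/2}\sin(m\theta)\,g(\theta)\,d\theta,$$
where $g(\theta)=\rho\,e^{w^2}\operatorname{erfc}(w)$ and $w=\sqrt2\rho\sin\theta$.

The identity $e^{w^2}\operatorname{erfc}(w)=\frac2{\sqrt\pi}\int_0^\infty e^{-v^2-2wv}dv$ shows that $g$ decreases on $(0,\pi/2]$, and that $g(\theta)\le(\sqrt{2\pi}\sin\theta)^{-1}\le1/\theta$ there. The contributions to $\sigma_m$ of successive half-periods of the sine therefore alternate in sign and decrease in size. Hence
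$$|\sigma_m|\le\int_0^{\pi/|m|}\frac{|\sin m\theta|}\theta\,d\theta\le\pi .$$

Letting $\rho\to\infty$ in (6) shows that the integral over the whole upper half-plane is $\delta_{jk}-\int_0^\infty\chi_jp_k$. The second term of (3) is this quantity plus $e^{2u}-1$ times (6). Adding (5), we find that the matrix (3) is $I+Q+B$, with
$$B_{jk}=p_k(\rho)\Big[(e^t-e^{2t})\int_0^\rho\chi_j+(e^{2u}-1)\,\sigma_{2j-2k+1}\,\chi_j(\rho)\Big].$$
For complex $t,u$ with $\varepsilon\le1$, the bracket is $O(\varepsilon)$ by (4). Since $\sum_kp_k(\rho)\le1$, we get $\|B\|_*=O(\varepsilon)$.

*Odd $N$.* The last column of $A$ now has entries $1+(e^t-1)\int_0^\rho\chi_j$. Subtract all the other columns from it, which preserves the determinant. Because $\|Q+B\|=O(\varepsilon)$, its entries become
$$\delta_{j,n-1}+O(\varepsilon)=(I+Q+B)_{j,n-1}+O(\varepsilon).$$
Absorb the difference into the last column of $B$. Only one column changes, so still $\|B\|_*=O(\varepsilon)$.

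In both parities, setting $t=u=0$ gives $c=1$. The identity extends to complex $t,u$ because both sides are entire. ∎

## 4. Proof of Theorem 2

Put $\beta=e^{2u}-1$ and $\gamma=e^{2(t-u)}-1$. Choose an absolute $\delta\in(0,1)$ such that $\varepsilon<\delta$ implies
$$\|Q\|+\|B\|_*\le\tfrac12,\qquad|\beta|\le\tfrac12,\qquad|\gamma|\le\tfrac14 .$$

**Step 1: remove $B$.** By (2) and Lemma 4 with $\alpha=\frac12$,
$$\det(I+Q+B)=e^{\Theta_1}\det(I+Q),\qquad|\Theta_1|\le\sum_{m\ge1}2^{1-m}\|B\|_*\le1,$$
where $\Theta_1$ is the difference of the two series in (2).

**Step 2: factor out $L$.** We have the exact identity
$$I+Q=(I+\beta L)(I+\gamma DM),\qquad D=\operatorname{diag}(d_j),\quad d_j=\frac{1+\beta}{1+\beta\ell_j}.\tag{7}$$
The determinant of the first factor is the product in (1). Also,
$$|d_j-1|=\frac{|\beta|\,(1-\ell_j)}{|1+\beta\ell_j|}\le1-\ell_j,\tag{8}$$
so $|d_j|\le2$ and $\|\gamma DM\|\le\frac12$.

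Steps 3 and 4 will show that
$$\Big|\operatorname{Tr}(DM)^m-\frac r{\sqrt{2\pi m}}\Big|\le13\,m\,2^m\qquad(m\ge1).\tag{9}$$
Given this, (2) yields
$$\det(I+\gamma DM)=\exp\Big(-\frac r{\sqrt{2\pi}}\operatorname{Li}_{3/2}(-\gamma)+\Theta_2\Big),\qquad|\Theta_2|\le13\sum_{m\ge1}2^{-m}=13 .$$
Both $\Theta_1$ and $\Theta_2$ are uniformly convergent series of holomorphic functions. So (1) holds with $\Theta=\Theta_1+\Theta_2$.

**Step 3: compare with a Gaussian kernel.** Insert the definition of $M$ into $\operatorname{Tr}(DM)^m$, and sum over the indices before integrating. Since $p_j(x)\chi_j(y)=\chi_j(x)p_j(y)$, this gives $\operatorname{Tr}(DM)^m=\operatorname{Tr}H^m$, where
$$H(x,y)=\mathbf 1_{y\le\rho}\sum_{j\ge0}\mathbf 1_{2j<N}\,d_j\,\chi_j(x)p_j(y),\qquad x,y\ge0 .$$
Let $\phi$ be the standard normal density. Without the weights and cutoffs, the sum is
$$K(x,y)=\sum_{j\ge0}\chi_j(x)p_j(y)=\sqrt{2/\pi}\,e^{-(x^2+y^2)/2}\cosh(xy)=\phi(x-y)+\phi(x+y).$$
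In particular $\|H\|\le2\|K\|=2$. Set $T(x,y)=\phi(x-y)\mathbf 1_{x\le r}\mathbf 1_{y\le r}$, so that $\|T\|\le1$. We claim that
$$\|H-T\|_*\le25 .\tag{10}$$

First, $K(x,y)\mathbf 1_{y\le r}-T(x,y)$ lies between $0$ and $\mathbf 1_{y\le r}(\phi(y)+\phi(r-y))$. This upper bound has integral at most $1$.

Next, $H(x,y)$ and $K(x,y)\mathbf 1_{y\le r}$ both vanish for $y>\rho$. For $y<\rho$, let $J$ be a Poisson variable of mean $y^2/2$, independent of $\Pi$. By (4) and (8),
$$\begin{aligned}\sup_x\big|H(x,y)-K(x,y)\mathbf 1_{y\le r}\big|&\le2\,\mathbb E\big|d_J\mathbf 1_{2J<N}-\mathbf 1_{y^2\le N}\big|\\&\le2\,\mathbb P(\Pi\le2J)+2\,\mathbb P\big(|2J-y^2|\ge|N-y^2|\big).\end{aligned}$$
The first probability is absent if $\rho=\infty$. The variable $2J$ has mean $y^2$ and variance $2y^2$. By Chebyshev's inequality, the two probabilities are at most
$$\frac{\rho^2+2y^2}{(\rho^2-y^2)^2}\le\frac2{(\rho-y)^2}\qquad\text{and}\qquad\frac{2y^2}{(N-y^2)^2}\le\frac2{(\sqrt N-y)^2},$$
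respectively. They are also at most $1$, and $\int_{\mathbb R}\min(1,2v^{-2})\,dv<6$. Thus $\|H-T\|_*\le1+12+12$, which is (10).

Lemma 4 now gives
$$|\operatorname{Tr}(DM)^m-\operatorname{Tr}T^m|\le25\,m\,2^{m-1}.\tag{11}$$

**Step 4: the Gaussian trace.** With $x_{m+1}=x_1$,
$$\operatorname{Tr}T^m=\int_{[0,r]^m}\prod_{i=1}^m\phi(x_{i+1}-x_i)\,dx .$$
Substitute $x_i=x_1+v_i$, where $v_1=v_{m+1}=0$. As a function of $(v_2,\dots,v_m)$, the integrand has total mass $\phi^{*m}(0)=(2\pi m)^{-1/2}$. After normalisation it is the density of a Gaussian random walk bridge with $m$ steps.

Given the bridge, $x_1$ ranges over an interval of length $(r-W)_+$, where $W=\max_i v_i-\min_i v_i$. Hence
$$\operatorname{Tr}T^m=\frac{\mathbb E(r-W)_+}{\sqrt{2\pi m}} .$$
Each increment of the bridge is centred with variance $1-1/m$, so $\mathbb EW\le\sum_i\mathbb E|v_{i+1}-v_i|\le m$. Therefore $|\operatorname{Tr}T^m-r/\sqrt{2\pi m}|\le m$. Together with (11), this proves (9) and Theorem 2. ∎

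## 5. Proof of Theorem 1 and Corollary 3

**Differentiating (1).** The generating function $(e^z-1)^m=m!\sum_qS(q,m)z^q/q!$ gives
$$-\partial_v^q\operatorname{Li}_{3/2}(1-e^{2v})\big|_{v=0}=2\varkappa_q^{\rm r}.$$
Let $h_q(\ell)=\partial_u^q\log(1+(e^{2u}-1)\ell)|_{u=0}$. Take logarithms in (1), differentiate at the origin, and apply Cauchy's estimates to $\Theta$. This gives
$$\kappa_{a,b}(X,Y)=(-1)^b\sqrt{2/\pi}\;r\,\varkappa^{\rm r}_{a+b}+\mathbf 1_{a=0}\sum_{j<n}h_b(\ell_j)+O_{a,b}(1).\tag{12}$$
Setting $t=u$ first gives, in the same way,
$$\kappa_q(X+Y)=\sum_{j<n}h_q(\ell_j)+O_q(1).\tag{13}$$

**The function $h_q$.** For $q\ge2$, $h_q$ is a polynomial with $h_q(0)=h_q(1)=0$. For $0<\ell<1$,
$$\log\big(1+(e^{2u}-1)\ell\big)=2u+\log\big(1+(e^{-2u}-1)(1-\ell)\big)=2u+\log\ell-\operatorname{Li}_1\Big(-\frac{1-\ell}\ell\,e^{-2u}\Big).$$
Differentiating $q$ times and using $z\operatorname{Li}_\nu'(z)=\operatorname{Li}_{\nu-1}(z)$, we get
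$$h_q(\ell)=(-1)^qh_q(1-\ell)=2(-2)^{q-1}\operatorname{Li}_{1-q}\Big(-\frac{1-\ell}\ell\Big).$$
Since $\frac12\operatorname{erfc}(-x)=1-\frac12\operatorname{erfc}x$, it follows that
$$\varkappa_q(s)=\frac{\sqrt\pi}2\int_{-\infty}^sh_q\big(\tfrac12\operatorname{erfc}x\big)\,dx .\tag{14}$$
The integrand is integrable on $\mathbb R$, and it is odd when $q$ is odd. So $\varkappa_q$ is continuous on $[-\infty,\infty]$, with $\varkappa_q(-\infty)=0$, and $\varkappa_q(\infty)=0$ for odd $q$.

**The remaining sum.** If $\rho=\infty$, then $\sum_jh_q(\ell_j)=0$ and we are done. Otherwise put
$$G(y)=\mathbb P(\Pi>y),\qquad G_0(y)=\tfrac12\operatorname{erfc}\frac{y-\rho^2}{\sqrt2\,\rho},\qquad\Delta=\int_{\mathbb R}|G-G_0|\,dy .$$
We have $\ell_j=G(2j)$. The function $G$ is monotone and $h_q$ is Lipschitz on $[0,1]$, so $h_q\circ G$ has total variation $O_q(1)$. It also vanishes on $(-\infty,0)$, and $|2n-N|\le1$. Hence
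$$\sum_{j<n}h_q(\ell_j)=\frac12\int_{-\infty}^Nh_q(G(y))\,dy+O_q(1).$$
Replacing $G$ by $G_0$ costs $O_q(\Delta)$. Substituting $y=\rho^2+\sqrt2\rho x$ and using (14), we obtain
$$\sum_{j<n}h_q(\ell_j)=\sqrt{2/\pi}\;\rho\,\varkappa_q(s_N)+O_q(1+\Delta).\tag{15}$$

**Proof of Theorem 1.** The same substitution gives
$$\frac\Delta{\sqrt2\,\rho}=\int_{\mathbb R}\Big|\mathbb P\big(\Pi>\rho^2+\sqrt2\rho x\big)-\tfrac12\operatorname{erfc}x\Big|\,dx .$$
As $\rho\to\infty$, the integrand tends to $0$ by the central limit theorem. It is at most $\min(1,x^{-2})$ by Chebyshev's inequality. So $\Delta=o(\rho)$ by dominated convergence.

For finite $R$, in all three regimes $\rho$ is of order $\sqrt N$ and $r/\sqrt N\to\omega$. Moreover, $s_N$ tends to $+\infty$ in the bulk, to $s$ at the edge, and to $-\infty$ outside. Inserting (15) into (12) and (13) proves Theorem 1, for $N$ of either parity. ∎

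**Proof of Corollary 3.** By (12), (13) and (15), it suffices to show that $\Delta=O(1)$ uniformly in $\rho\in(0,\infty)$.

We use the mean central limit theorem [8]. It states that if $\xi_1,\dots,\xi_m$ are i.i.d., centred and nondegenerate, with finite third moment, then the distribution function of $\sum_i\xi_i$ is within $L^1$ distance $c_0\,\mathbb E|\xi_1|^3/\mathbb E\xi_1^2$ of the centred normal distribution function with the same variance. Here $c_0$ is an absolute constant.

Write $\Pi-\rho^2$ as a sum of $m$ independent centred Poisson variables with parameter $\mu=\rho^2/m\le1$. Then $\mathbb E\xi_1^2=\mu$ and $\mathbb E|\xi_1|^3=\mu+2\mu^3e^{-\mu}\le3\mu$. Hence $\Delta\le3c_0$. ∎

## References

1. G. Akemann, S.-S. Byun, M. Ebke and G. Schehr, *Universality in the number variance and counting statistics of the real and symplectic Ginibre ensemble*, J. Phys. A **56** (2023), 495202.
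2. S.-S. Byun, J. Jalowy, Y.-W. Lee and G. Schehr, *Moderate-to-large deviation asymptotics for real eigenvalues of the elliptic Ginibre matrices*, arXiv:2511.09191.
3. S.-S. Byun and Y.-W. Lee, *Disc counting statistics of the real Ginibre ensemble*, arXiv:2608.23156.
4. A. Edelman, E. Kostlan and M. Shub, *How many eigenvalues of a random matrix are real?*, J. Amer. Math. Soc. **7** (1994), 247–267.
5. W. FitzGerald and N. Simm, *Fluctuations and correlations for products of real asymmetric random matrices*, Ann. Inst. Henri Poincaré Probab. Stat. **59** (2023), 2308–2342.
6. W. FitzGerald, R. Tribe and O. Zaboronski, *Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems*, arXiv:2107.14504.
7. P. J. Forrester and T. Nagao, *Eigenvalue statistics of the real Ginibre ensemble*, Phys. Rev. Lett. **99** (2007), 050603.
8. L. Goldstein, *Bounds on the constant in the mean central limit theorem*, Ann. Probab. **38** (2010), 1672–1689.
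9. A. Goel, P. Lopatto and X. Xie, *Central limit theorem for the complex eigenvalues of Gaussian random matrices*, Electron. Commun. Probab. **29** (2024), Paper No. 16.
10. M. Kac, *Toeplitz matrices, translation kernels and a related problem in probability theory*, Duke Math. J. **21** (1954), 501–509.
11. E. Kanzieper, M. Poplavskyi, C. Timm, R. Tribe and O. Zaboronski, *What is the probability that a large random matrix has no real eigenvalues?*, Ann. Appl. Probab. **26** (2016), 2733–2753.
12. C. D. Sinclair, *Averages over Ginibre's ensemble of random real matrices*, Int. Math. Res. Not. **2007**, rnm015. Numbering follows arXiv:math-ph/0605006.
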